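\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{construction}{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dgon}{dgon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\title{Approximating divisorial gonality is polynomially hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gijswijt, Smit and van der Wegen proved that computing the divisorial gonality of a finite graph is APX-hard, and asked whether a constant-factor approximation exists. We show that for some $c>0$ it is NP-hard to approximate the divisorial gonality of an $n$-vertex graph within a factor $n^c$, even if the graph is simple and bipartite. We also give a polynomial-time algorithm with approximation ratio $O(n^{50/51})$. Unless $\mathrm{P}=\mathrm{NP}$, the optimal exponent therefore lies strictly between $0$ and $1$.
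\end{abstract}

\section{Introduction}
The gonality of an algebraic curve is the least degree of a divisor that moves in a pencil. The divisor theory of Baker and Norine \cite{BN} gives this definition a meaning for finite graphs. This paper studies how well the resulting graph parameter can be approximated in polynomial time.

\paragraph{Divisorial gonality}
Place chips on the vertices of a connected graph $G$. A move consists of choosing a set of vertices and sending one chip along each edge that leaves the set, provided that no vertex goes into debt. The divisorial gonality $\dgon(G)$ is the least number of chips that can be placed in such a way that any prescribed vertex can be given a chip by a sequence of moves.

\paragraph{Computational complexity}
Gijswijt, Smit and van der Wegen \cite{GSW} proved that computing $\dgon(G)$ is NP-hard and APX-hard, and left membership in APX open. NP-hardness was extended to simple graphs in \cite{EEH}, and Morrison and Tolley \cite{MT} extended both results to higher gonalities. Constant-factor approximations are known for some special families of graphs \cite{CDK}. B\'erczi, Hoang and T\'othm\'er\'esz \cite{BHT} proved strong inapproximability for a different problem, that of computing the rank of a given divisor.

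\paragraph{Bounds on the approximation ratio}
We replace the constant gap of \cite{GSW} by a polynomial one: for some $c>0$, approximating $\dgon(G)$ within $n^c$ is NP-hard on simple bipartite graphs with $n$ vertices (Theorem~\ref{thm:hard}). In particular, the problem is not in APX unless $\mathrm{P}=\mathrm{NP}$. The reduction is deterministic and starts from \textsc{3-Sat}, without using the PCP theorem.

One chip on every vertex gives ratio $n$, so the strongest conceivable result of this kind is hardness within $n^{1-\epsilon}$ for every $\epsilon>0$. This is false unless $\mathrm{P}=\mathrm{NP}$: we achieve ratio $O(n^{50/51})$ on all multigraphs (Theorem~\ref{thm:alg}). The two exponents do not match.

\paragraph{Methods}
The reduction passes through the minimum monotone satisfying assignment problem \cite{ABMP}, for which almost polynomial gaps follow from low-error PCPs \cite{DS,DHK}. Chip-firing simulates an AND gate by a minimum, but an OR gate only by an average. We therefore need a polynomial gap for circuits with logarithmically many OR gates on each path, and we prove this in Section~\ref{sec:circuits}. Dispersers and hashing were used to create gaps in monotone problems by Umans \cite{Umans} and Marx \cite{Marx}, respectively. We also borrow the shape of Merkle's hash trees \cite{Merkle} and weighted binary search \cite{Mehlhorn}. The simulation in Section~\ref{sec:hard} uses bundles of parallel edges to make vertices fire together, as in \cite{GSW}. The algorithm in Section~\ref{sec:alg} recovers pieces of an unknown firing sequence by rounding electrical potentials.

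\section{Definitions and notation}

\subsection{Graphs and divisors}
Graphs $G=(V,E)$ are finite and connected and may have parallel edges. Loops play no role and are deleted. The Laplacian $Q$ is given by $(Qf)(x)=\sum_{xy\in E}(f(x)-f(y))$. A \emph{divisor} is a vector $D\in\Z^V$, its \emph{degree} is the sum of its entries, and it is \emph{effective} if $D\geq0$. The divisors \emph{equivalent} to $D$ are those of the form $D-Qf$ with $f\in\Z^V$.

An effective divisor $D$ \emph{reaches} a vertex $v$ if $D-Qf\geq\one_v$ for some $f\in\Z^V$. It has \emph{positive rank} if it reaches every vertex, and $\dgon(G)$ is the least degree of such a divisor. Reaching is additive: if $D$ reaches $v_1,\dots,v_j$, not necessarily distinct, then $jD$ is equivalent to a divisor that is at least $\one_{v_1}+\dots+\one_{v_j}$.

An effective divisor $D$ is \emph{$v$-reduced} if there is no nonempty $U\subseteq V\setminus\{v\}$ with $D-Q\one_U\geq0$. Every effective divisor is equivalent to a unique $v$-reduced one, and it reaches $v$ exactly when the latter has a chip on $v$ \cite{BN}. This can be tested in polynomial time \cite{BS}.

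Given $f\in\Z^V$, we say that an edge $xy$ \emph{crosses level $t$} if $f(x)<t\leq f(y)$.

\begin{lemma}\label{lem:flow}
Let $D$ and $D-Qf$ be effective divisors of degree at most $k$, where $f\in\Z^V$.
\begin{enumerate}
\item[(a)] There are at most $k$ paths, with $f$ strictly decreasing along each, such that every edge $xy$ lies on exactly $|f(x)-f(y)|$ of them. In particular, the sum of $|f(x)-f(y)|$ over the edges crossing any one level is at most $k$.
\item[(b)] Let $v\in V$ and $f'=\max(f,f(v))$. Then $D-Qf'$ is effective. It has a chip on $v$ if $D-Qf$ has one, or if $v$ has a neighbour $y$ with $f(y)>f(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The differences of $f$ form an acyclic integral flow with net outflow $Qf\leq D$. Decomposing it into paths gives (a). For (b), we have $(Qf')(x)\leq(Qf)(x)$ if $f(x)\geq f(v)$, and $(Qf')(x)\leq0$ if $f(x)\leq f(v)$. The second inequality is strict at $v$ if $v$ has a higher neighbour.
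\end{proof}

\subsection{Circuits and games}
A \emph{monotone circuit} $\Phi$ is an acyclic circuit with one output. Its gates are variables, AND gates with any positive number of inputs, and OR gates with three inputs, not necessarily distinct. Its \emph{OR-depth} is the largest number of OR gates on a directed path. We write $\wt(\Phi)$ for the least number of true variables in a satisfying assignment.

We describe circuits by games, played by \emph{Prover} (she) and \emph{Refuter} (he) on a finite acyclic graph of positions. A set $Z$ of variables is fixed in advance and known to both. A final position either declares a winner or names a variable, in which case Prover wins if that variable is in $Z$. For each $Z$, exactly one player has a winning strategy. All logarithms are binary.

\section{Circuits of logarithmic OR-depth are hard}\label{sec:circuits}

\subsection{Fingerprints}
The graphs of two distinct polynomials of degree less than $m$ over $\F_q$ share fewer than $m$ points. So if $\lambda$ such polynomials each have at least $A$ points of their graph in $Z\subseteq\F_q^2$, then
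\begin{equation}\label{eq:johnson}
|Z|\geq\lambda A-\lambda^2m/2.
\end{equation}
This is the usual count behind the Johnson bound.

Consider a complete binary tree with leaves $0,\dots,m-1$. For $x\in\{0,\dots,r-1\}^m$ and a node $\nu$, put $P_{x,\nu}=\sum_i x_iX^i\in\F_q[X]$, where $i$ runs over the leaves below $\nu$. Polynomials are evaluated coordinatewise at triples $a\in\F_q^3$. Given $Z\subseteq\F_q^2$ and $a$, a triple $v$ \emph{passes} if $(a_j,v_j)\in Z$ for $j=1,2,3$. The vector $x$ is \emph{admissible} if $P_{x,\nu}(a)$ passes for every node $\nu$.

\begin{lemma}\label{lem:bind}
Let $\ell\geq mr$ be an integer, let $q\geq2^{12}\ell^7$ be prime, and let $|Z|\leq\ell q$. There is an $a\in\F_q^3$ such that $x\mapsto P_{x,\mathrm{root}}(a)$ is injective on the admissible vectors.
\end{lemma}
\begin{proof}
Put $\epsilon=1/(16\ell^2)$ and $\lambda=32\ell^3$. Let $\Lambda$ be the set of polynomials of degree less than $m$ with at least $\epsilon q$ points in $Z$. If $|\Lambda|\geq\lambda$, then \eqref{eq:johnson} gives $|Z|\geq2\ell q-2^9\ell^7>\ell q$. Hence $|\Lambda|<\lambda$.

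Call a polynomial \emph{bad} if it is not in $\Lambda$ and is either a sum of two members of $\Lambda$ or a monomial $jX^i$ with $0\leq j<r$ and $0\leq i<m$. Choose $a$ uniformly at random. The probability that $P(a)$ passes for some bad $P$ is at most $(\lambda^2+\ell)\epsilon^3\leq1/2$. The probability that two distinct members of $\Lambda$ agree at $a_1$ is at most $\lambda^2m/q\leq1/4$. Fix an $a$ for which neither happens.

If $x$ is admissible, induction from the leaves shows that every $P_{x,\nu}$ lies in $\Lambda$. So the value $P_{x,\mathrm{root}}(a)$ determines the polynomial $P_{x,\mathrm{root}}$, and hence $x$.
\end{proof}

\subsection{A game with few rounds}
Let $\varphi$ be a 3-CNF formula. Let $d\geq4$ be least such that $\varphi$ has at most $s=2^{d^2}$ variables and at most $s$ clauses. Then $s$ is polynomial in the size of $\varphi$, and we may take the variables to be $x_0,\dots,x_{s-1}$. Define
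\[
\ell_1=2s^2,\qquad \ell_2=4s^2q_1^3,\qquad \mu_1=2sq_1,\qquad \mu_2=4sq_1^3q_2,
\]
where $q_i$ is the least prime that is at least $2^{12}\ell_i^7$. Note that $s\mu_i=\ell_iq_i$. Fix a bijection $v\mapsto\langle v\rangle$ from $\F_{q_1}^3$ to $\{0,\dots,q_1^3-1\}$.

Cut the complete binary tree with $s$ leaves into $d$ layers of \emph{blocks}. A block is a complete binary tree of height $d$, and its bottom nodes, numbered from $0$ to $2^d-1$, are the top nodes of blocks in the next layer (or leaves, in the last layer).

\begin{construction}
The variables of the game $\Gamma$ form the disjoint union of $V_1=\F_{q_1}^2$ and $V_2=\F_{q_2}^2$. The rules are as follows.
\begin{enumerate}
\item Refuter picks $a\in\F_{q_1}^3$ and $b\in\F_{q_2}^3$, and Prover picks $v\in\F_{q_1}^3$. Then Refuter picks a clause and Prover picks one of its literals. Let $\nu$ be the root.
\item If $\nu$ is leaf $i$, the game ends. Prover wins if $v=x_ia^i$ for some value $x_i\in\{0,1\}$ that does not falsify the chosen literal.

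Otherwise, Prover picks $u\in\F_{q_2}^3$, Refuter picks a bottom node $\nu'$ of the block with top $\nu$, and Prover picks $v'\in\F_{q_1}^3$. Refuter then either repeats step 2 with $(\nu',v')$ in place of $(\nu,v)$, or moves to step 3 in the current block.
\item Refuter may end the game by naming one of the six variables $(a_j,v_j)\in V_1$ and $(b_j,u_j)\in V_2$. Suppose that he does not.

If $\nu$ is bottom node $i$ of the block, the game ends. Prover wins if $u=\langle v\rangle b^i$ and, in case $\nu=\nu'$, also $v=v'$. Otherwise, Prover writes $(v,u)$ as a sum of two pairs, one for each child of $\nu$. Refuter picks a child, and step 3 is repeated with that child and its pair.
\end{enumerate}
\end{construction}

A position records only $a$, $b$, the clause or literal, and a bounded number of nodes and triples. Prover moves at most $\kappa=3d+2$ times, and all of Refuter's moves in a play take $O(\log s)$ bits together. We can thus fix an integer $N=s^{O(1)}$ that bounds the number of positions, the number of moves in a position, and the number of plays consistent with any one strategy of Prover. We write $Z_i=Z\cap V_i$.

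\begin{lemma}\label{lem:game}
If $\varphi$ is satisfiable, Prover wins $\Gamma$ for some $Z$ with $|Z_i|\leq\mu_i$ for $i=1,2$. Otherwise, Refuter wins $\Gamma$ for every $Z$ with $|Z_i|\leq s\mu_i$ for $i=1,2$.
\end{lemma}
\begin{proof}
Let $x$ satisfy $\varphi$. Prover picks a true literal and always uses $v=P_{x,\nu}(a)$. Within a block she uses $u=P_{w,\nu}(b)$, where $w$ lists the numbers $\langle v\rangle$ at the bottom nodes of that block. Let $Z$ consist of the graphs of all polynomials that she may use. There are fewer than $2s$ of them over $\F_{q_1}$. For each $a$ there are fewer than $4s$ over $\F_{q_2}$, as a node lies in at most two blocks. This proves the first claim.

Now suppose that Prover wins for a set $Z$ with $|Z_i|\leq\ell_iq_i$. Take $a$ from Lemma~\ref{lem:bind} with $(m,r)=(s,2)$, and $b$ from the same lemma with $(m,r)=(2^d,q_1^3)$.

Consider a winning position $(\nu,v)$ at the start of step 2, with $\nu$ not a leaf, and a winning move $u$. For every $\nu'$ Prover has a reply $v'$ that wins both continuations. Her strategy in step 3 labels the whole block with pairs of passing triples. These labels are additive, the top label is $(v,u)$, and the first triple at $\nu'$ is $v'$. The first triples at the bottom nodes thus form an admissible vector $w$ with $P_{w,\nu}(b)=u$. By the choice of $b$, this vector does not depend on $\nu'$. So $v$ extends to a single additive labelling of the block by passing triples in which every bottom node, with its label, is again a winning position of step 2.

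Let $v_0$ be Prover's first move, and apply this argument layer by layer. For each clause we obtain an admissible $x\in\{0,1\}^s$ that satisfies the clause and has $P_{x,\mathrm{root}}(a)=v_0$. By the choice of $a$, all clauses give the same $x$. Hence $\varphi$ is satisfiable.
\end{proof}

\subsection{Shortening the answers}
In $\Gamma$, each of Prover's moves can take $\Theta(\log s)$ bits. We reduce her total to $O(\log s)$ by adding a third family of variables, from which Refuter can predict her moves. Each poor prediction will bring him closer to naming a variable outside $Z$.

Put $e=\lceil\log N\rceil$. Let $p$ be the least prime that is at least $(\kappa+5e)^4$, and let $t$ be the least integer with $p^{t/4}>sN$. Define
\[
V_3=(\F_p^2)^t,\qquad \mu_3=N(\kappa p)^t,\qquad h=\lceil3\kappa+(3t+\kappa)\log p+\log N\rceil.
\]
Then $p^t=s^{O(1)}$ and $s\mu_3<p^{3t/2}$. Since $\kappa\log p=O(d\log d)$, we also have $h=O(\log s)$. Number Prover's moves in each position consecutively from $0$. For a move $m$, let $P_m\in\F_p[X]$ be the polynomial of degree less than $e$ whose coefficients are the binary digits of $m$.

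\begin{construction}
The game $\Gamma'$ follows $\Gamma$ and keeps a \emph{record} $\tau$, a sequence of points of $\F_p^2$ that is initially empty. Each move of Prover is replaced by two phases.
\begin{enumerate}
\item Start with the interval of all her moves. Refuter names a member $m$ of the interval, and Prover replies ``smaller'', ``equal'' or ``larger''. The interval shrinks accordingly and must remain nonempty. This is repeated until she replies ``equal'', and $m$ is then her move.
\item Refuter may append points of the graph of $P_m$ to $\tau$, one at a time. If $\tau$ attains length $t$, the game ends by naming the variable $\tau\in V_3$.
\end{enumerate}
If Prover is asked for more than $h$ replies in total, she wins at once.
\end{construction}

\begin{lemma}\label{lem:short}
If $\varphi$ is satisfiable, Prover wins $\Gamma'$ for some $Z$ with $|Z_i|\leq\mu_i$ for $i=1,2,3$. Otherwise, Refuter wins $\Gamma'$ for every $Z$ with $|Z_i|\leq s\mu_i$ for $i=1,2,3$.
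\end{lemma}
\begin{proof}
In the first case Prover follows her strategy from Lemma~\ref{lem:game} and replies truthfully. A full record is then determined by a play of $\Gamma$ together with, for each of the $t$ points, its first coordinate and the move after which it was appended. So at most $\mu_3$ full records occur, and we let $Z_3$ consist of these.

In the second case Refuter follows a winning strategy for $\Gamma$. For a record $\tau$, let $\omega(\tau)$ be the number of members of $Z_3$ that start with $\tau$. If $\tau$ is not full, call a point $z\in\F_p^2$ \emph{heavy} at $\tau$ if $\omega(\tau z)>p^{-3/2}\omega(\tau)$. There are fewer than $p^{3/2}$ heavy points. Call a move $m$ \emph{expected} at $\tau$ if the whole graph of $P_m$ is heavy. If $\lceil2\sqrt p\rceil$ moves were expected, \eqref{eq:johnson} would give at least $2p^{3/2}-\frac92pe>p^{3/2}$ heavy points. So at most $p$ moves are expected.

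In phase 2, as long as $\tau$ is not full and $m$ is not expected at $\tau$, Refuter appends the first point of the graph of $P_m$ that is not heavy. If the record ever becomes full, then $\omega(\tau)\leq p^{-3t/2}|Z_3|<1$, and he wins.

It remains to play phase 1 within $h$ replies. At its start, Refuter determines for each move $m$ the number $\beta(m)$ of points that he would append. Call $m$ \emph{fatal} if these would fill the record. A non-fatal move is expected at the resulting record, so at most $p^{2\beta+1}$ non-fatal moves have $\beta(m)=\beta$. Give each non-fatal move mass $p^{-3\beta(m)-1}$ and each fatal move mass $1/N$. The total mass is at most $3$.

Refuter always names a weighted median of the interval, so each reply other than ``equal'' at least halves its mass. A non-fatal move $m$ then takes at most $3+(3\beta(m)+1)\log p$ replies, and a fatal move takes at most $3+\log N$. In a play there are at most $\kappa$ moves, at most one is fatal, and the numbers $\beta(m)$ sum to at most $t$. Hence at most $h$ replies are needed.
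\end{proof}

\begin{theorem}\label{thm:circuit}
Given $\varphi$, one can construct in polynomial time an integer $\mu=s^{O(1)}$ and a monotone circuit $\Phi$ of OR-depth at most $h=O(\log s)$, such that $\wt(\Phi)\leq4\mu$ if $\varphi$ is satisfiable and $\wt(\Phi)>s\mu$ otherwise.
\end{theorem}
\begin{proof}
A position of $\Gamma'$ consists of a position of $\Gamma$, the phase, an interval, a named move, the record and the number of replies so far. So there are $s^{O(1)}$ positions. Make Refuter's positions into AND gates and Prover's into OR gates. She has at most three options in each position and replies at most $h$ times. The final positions become variables or constants, and the circuit accepts $Z$ exactly when Prover wins.

Let $\mu=\mu_1\mu_2\mu_3$. Replace each variable in $V_i$ by an AND of $\mu/\mu_i$ new variables, the constant true by one new variable, and the constant false by an AND of $s\mu+1$ new variables. If $\varphi$ is satisfiable, Lemma~\ref{lem:short} gives $\wt(\Phi)\leq3\mu+1$. Conversely, a satisfying assignment of weight at most $s\mu$ gives a set $Z$ with $|Z_i|\leq s\mu_i$ for which Prover wins, so $\varphi$ is satisfiable.
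\end{proof}

\section{Divisorial gonality is hard to approximate}\label{sec:hard}
For a constant $c>0$ we consider the following promise problem.
\begin{verse}
\textsc{$c$-Gap Divisorial Gonality}\\
\textbf{Input:} A graph $G$ on $n$ vertices and a positive integer $k$.\\
\textbf{Task:} Distinguish $\dgon(G)\leq k$ from $\dgon(G)>n^ck$.
\end{verse}
We first turn the circuit of Theorem~\ref{thm:circuit} into a system of inequalities, and then turn that system into a graph.

\subsection{From circuits to averaging systems}
\begin{definition}
An \emph{averaging system} consists of finitely many \emph{states} and \emph{rules}. Each rule $r$ is owned by a state $i(r)$ and has a nonempty multiset of other states as its \emph{members}. For a real vector $y$ indexed by the states, the \emph{slack} of $r$ is
\[
\sigma_y(r)=\sum_{j\in r}(y_j-y_{i(r)}).
\]
A \emph{key} is a nonnegative integer vector $w$, indexed by the rules, such that for every rule $r_0$ there is a real $y$ with $w+\sigma_y\geq\one_{r_0}$. We call $y$ a \emph{witness} for $r_0$. The \emph{size} of $w$ is the sum of its entries.
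\end{definition}

\begin{construction}
Let $\Phi,\mu,h$ be as in Theorem~\ref{thm:circuit}, and put $\rho=3^h$, $T=4\rho$ and $K=s\mu T$. Take $2T$ disjoint copies of $\Phi$, with outputs $o_1,\dots,o_{2T}$. Add gates $\theta_{j,l}$ for $1\leq j\leq2T$ and $1\leq l\leq\min(j,T)$, and write $\theta=\theta_{2T,T}$. Let $g$ be the total number of gates, variables included, and put $R=2\rho(K+2g+2)$.

The states are the gates, one state $\bar x$ for each variable $x$ of each copy, and states $z,z_0,\dots,z_K$. The rules are as follows.
\begin{enumerate}
\item An AND gate owns a rule $\{j\}$ for each input $j$. An OR gate owns one rule, whose members are its three inputs.
\item The gate $\theta_{j,l}$ owns a rule consisting of $o_j$ and $l-1$ copies of $\theta_{j-1,l-1}$. If $l<j$, it also owns the rule $\{\theta_{j-1,l}\}$.
\item A variable $x$ owns a rule consisting of $z$ and $R$ copies of $\bar x$. The state $\bar x$ owns the rule $r_x=\{x\}$.
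\item For $j=0,\dots,K$, the state $z$ owns a rule consisting of $\theta$ and $K+1$ copies of $z_j$, and $z_j$ owns the rule $\{z\}$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:key}
If $\wt(\Phi)\leq4\mu$, there is a key of size at most $8\mu T$ that has integral witnesses with entries in $[-2R,2R]$. If $\wt(\Phi)>s\mu$, every key has size greater than $K$.
\end{lemma}
\begin{proof}
Use a lightest satisfying assignment in every copy. Put $w(r_x)=1$ for the true variables $x$, and let $w$ be zero elsewhere. Fix a rule $r_0$ and put $\xi_x=(w-\one_{r_0})(r_x)\in\{-1,0,1\}$.

Give each variable $x$ the \emph{value} $\xi_x$. Give each other gate the minimum, over its rules, of the mean value of the members. In all copies except possibly one, $\xi$ is the satisfying assignment. The output of such a copy has value at least $3^{-h}=1/\rho$, and the remaining output has value at least $-1$. By induction, the value of $\theta_{j,l}$ is the mean of the values of $l$ distinct outputs among $o_1,\dots,o_j$. So $\theta$ has value at least $((T-1)/\rho-1)/T\geq1/(2\rho)$.

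Now put $y_z=0$, $y_{z_j}=-1$, $y_x=R\xi_x-1$ and $y_{\bar x}=y_x+\xi_x$. For the other gates $i$, in topological order, put
\[
y_i=\Big\lfloor\min_{r:\,i(r)=i}\frac1{|r|}\sum_{j\in r}y_j\Big\rfloor-1.
\]
At each gate, $y$ differs by at most $2g$ from $R$ times the value. Hence all entries lie in $[-2R,2R]$, and $y_\theta\geq K+2$. The rule $r_x$ has slack $-\xi_x$, and all other rules have slack at least $1$. So $y$ is a witness for $r_0$.

For the second claim, suppose that $w$ is a key of size at most $K$. For some $j$, it vanishes on both rules of item 4. Take a witness $y$ for the rule owned by $z_j$, shifted so that $y_z=0$. Then $y_{z_j}\leq-1$, and the other rule gives $y_\theta\geq K+1$.

Call a variable $x$ \emph{dead} if $w(r_x)=0$. Recursively, call another gate dead if it owns a rule all of whose members are dead. If the output of a copy is not dead, then the variables of that copy that are not dead satisfy $\Phi$, so there are more than $s\mu$ of them. Hence at least $T$ outputs are dead. By induction on $j$, the gate $\theta_{j,l}$ is dead whenever $l$ of $o_1,\dots,o_j$ are dead. Thus $\theta$ is dead.

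Every rule $r$ has a member $j$ with $y_{i(r)}\leq y_j+w(r)$. Using this, we descend from $\theta$ through dead gates to a dead variable $x$. There we have $y_{\bar x}\leq y_x$, so the rule $r$ owned by $x$ gives $y_x\leq w(r)$. No rule is used twice in the descent, so $y_\theta\leq K$. This is a contradiction.
\end{proof}

\subsection{From averaging systems to graphs}
The graph contains many copies of the system. Each copy needs a key of its own, but the additional chips needed to operate a copy are shared by all of them.

\begin{construction}
Let $S$ be the number of states and $L=\sum_r|r|$. Put $H=4RL+2R+1$ and $M=S(H+2R)$. The multigraph $G_0$ has one vertex called the \emph{hub}, and $M$ disjoint copies of the set of states and rules. In each copy, join
\begin{itemize}
\item each state to the hub by one edge;
\item each rule to its owner by $MK+1$ parallel edges;
\item each rule to each of its members, by one edge per occurrence.
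\end{itemize}
Let $G$ be obtained by subdividing every edge of $G_0$ once. Then $G$ is connected, simple and bipartite, and it has $s^{O(1)}$ vertices.
\end{construction}

\begin{lemma}\label{lem:graph}
If $\wt(\Phi)\leq4\mu$, then $\dgon(G)\leq18\mu TM$. If $\wt(\Phi)>s\mu$, then $\dgon(G)>s\mu TM$.
\end{lemma}
\begin{proof}
For the first claim we start in $G_0$. Let $D$ have $M$ chips on the hub and the key $w$ of Lemma~\ref{lem:key} on the rules of every copy. Then $\deg(D)\leq9\mu TM$. Choose a copy and a rule $r_0$ in it, with integral witness $y$ as in that lemma. In this copy let $f(i)=y_i$ on states and $f(r)=y_{i(r)}$ on rules, and let $f=H$ on all other vertices.

In $D-Qf$, a rule $r$ of the chosen copy has $w(r)+\sigma_y(r)\geq\one_{r_0}(r)$ chips. A state of this copy receives at least $H-2R$ chips from the hub and loses at most $4RL$, so it has a chip. The hub loses at most $M$ chips, and the other copies are unchanged. Hence $D$ has positive rank on $G_0$.

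A function $f$ on $G_0$ is simulated on $G$ by taking $2f$ on the old vertices and $f(x)+f(y)$ on the midpoint of each edge $xy$. So $D$ reaches all old vertices in $G$. The divisor $2D$ can therefore put chips on both neighbours of any midpoint at once, and firing all vertices except that midpoint gives it a chip. Thus $2D$ has positive rank on $G$.

For the second claim, suppose that $D\geq0$ has positive rank on $G$ and degree at most $MK=s\mu TM$. Let $w(r)$ be the number of chips on the rule $r$ and the midpoints adjacent to it. These vertex sets are disjoint, so in some copy $w$ has size at most $K$. Let $r_0$ be a rule of this copy, and take $f$ with $D-Qf\geq\one_{r_0}$.

Each rule $r$ is joined to its owner by $MK+1$ edge-disjoint paths, so $f(r)=f(i(r))$ by Lemma~\ref{lem:flow}(a). For a midpoint $m$ between $r$ and a state $j$, the inequality $(D-Qf)(m)\geq0$ reads
\[
f(m)-f(r)\leq\tfrac12\big(f(j)-f(r)+D(m)\big).
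\]
Summing over the neighbours $m$ of $r$ gives $(D-Qf)(r)\leq w(r)+\sigma_{f/2}(r)$. So $f/2$ is a witness for $r_0$. Hence $w$ is a key, which contradicts Lemma~\ref{lem:key}.
\end{proof}

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that \textsc{$c$-Gap Divisorial Gonality} is NP-hard on simple bipartite graphs.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:circuit} and Lemma~\ref{lem:graph} give a polynomial-time reduction from \textsc{3-Sat} with $k=18\mu TM$ and gap $s/18\geq\sqrt s$. Since $n\leq s^C$ for an absolute constant $C$, we can take $c=1/(2C)$.
\end{proof}

\section{Divisorial gonality has a sublinear approximation}\label{sec:alg}
Let $G$ be a graph on $n$ vertices. We may assume that $n$ exceeds a large absolute constant. Throughout this section we put
\[
k=\lfloor n^{1/51}\rfloor,\qquad R=\lfloor n/k^9\rfloor,\qquad \ell=3k^5.
\]
Our goal is to find a positive rank divisor of degree $O(n/k)$ whenever $\dgon(G)\leq k$.

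\subsection{Separating the graph}
We use two published results. Treewidth is at most divisorial gonality \cite{DG}. Moreover, for a graph of treewidth at most $k$, a tree decomposition of width $O(k\log n)$ can be found in polynomial time \cite{BGHK}. In our setting this width is $O(k^2)$.

\begin{lemma}\label{lem:sep}
If $\dgon(G)\leq k$, one can find in polynomial time a set $X$ of $O(k^5)$ vertices such that every component $C$ of $G-X$ has at most $n/k^2$ vertices, and every $x\in X$ has at most $k^3$ edges to $C$.
\end{lemma}
\begin{proof}
Let $D$ have positive rank and degree at most $k$, and let $D_x$ be the equivalent $x$-reduced divisor. Put two vertices in the same \emph{class} if every cut between them has more than $k$ edges. The classes can be computed by maximum flows. By Lemma~\ref{lem:flow}(a), any $f$ that transforms one effective divisor of degree at most $k$ into another is constant on classes.

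It follows that $D_x$ is $y$-reduced, and so has a chip on $y$, for every $y$ in the class of $x$. Hence classes have at most $k$ vertices. It also follows that $D$ keeps positive rank when edges are added inside classes. The graph obtained by contracting each class is a minor of such a graph, so it has treewidth at most $k$.

Compute a rooted tree decomposition of the contracted graph, of width $O(k^2)$. Repeatedly take a lowest node whose subtree covers more than $n/k^2$ remaining vertices of $G$, add the classes in its bag to $X$, and discard the vertices covered by the subtree. This happens at most $k^2$ times, which gives the bounds on $|X|$ and $|C|$.

Let $x\in X$. We first show that $x$ has at most $k$ edges to any connected set $C'$ on which $D_x$ vanishes. Take $v\in C'$ and $f$ with $D_x-Qf\geq\one_v$, and let $U$ be the set where $f$ is maximal. Then $D_x-Q\one_U\geq0$, so $x\in U$. Also $v\notin U$, because $v$ gains a chip. A vertex of $U$ without chips has no neighbour outside $U$, so $U\cap C'=\emptyset$. As at most $k$ edges leave $U$, the claim follows.

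Now let $Y$ be the set of vertices of $C$ that carry a chip of $D_x$. If $Y$ is empty, we are done. Otherwise each component of $C-Y$ is adjacent to some $y\in Y$. No $y\in Y$ is in the class of $x$, so there are at most $k$ edge-disjoint paths from $x$ to $y$. Hence the edges $xy$ and the components of $C-Y$ adjacent to both $x$ and $y$ number at most $k$ together. Each such component receives at most $k$ edges from $x$, and $|Y|\leq k$. This gives the bound $k^3$.
\end{proof}

\subsection{Rounding electrical potentials}
In this subsection, let $D$ and $D-Qf$ be effective divisors of degree at most $k$, and fix paths as in Lemma~\ref{lem:flow}(a). The \emph{potential} of a path from $u$ to $u'$ is a real function $g$ with $Qg=\one_u-\one_{u'}$. Its differences form an acyclic flow of value $1$, so $g$ changes by at most $1$ along each edge. Up to a constant, the potentials of the fixed paths sum to $f$.

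An edge $xy$ is \emph{flat} if $f(x)=f(y)$. Otherwise its \emph{slope} with respect to $g$ is $(g(y)-g(x))/(f(y)-f(x))$. A \emph{plateau} at level $t$ is a component of the subgraph induced by $f^{-1}(t)$. The next lemma says that, at most levels, $g$ is locally almost proportional to $f$.

\begin{lemma}\label{lem:slope}
Let $I$ be an interval of integers containing no $f$-value of an end of a fixed path, and let $g$ be the potential of a fixed path. There are numbers $\eta(t)\geq0$, for $t\in I$, with sum at most $2k^2$, such that for every plateau $U$ at a level $t\in I$:
\begin{enumerate}
\item[(a)] $g$ changes by at most $\eta(t)$ along each edge inside $U$;
\item[(b)] the slopes of any two non-flat edges incident with $U$ differ by at most $14|U|\eta(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $f$ and $g$ linearly along the edges. Let $\gamma_1,\dots,\gamma_m$ be the fixed paths that run from above $I$ to below $I$. They cover every non-flat edge with an end at a level in $I$. Let $h_j(t)$ be the value of $g$ at the point of $\gamma_j$ where $f=t$. Write $F''(t)=F(t+1)-2F(t)+F(t-1)$, and define
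\[
H(t)=\sum_{i<j}|h_i(t)-h_j(t)|,\qquad \eta(t)=H''(t).
\]
Slopes have absolute value at most $1$, so $|H(t+1)-H(t)|\leq k^2$. The sum of the $\eta(t)$ telescopes and is at most $2k^2$.

Fix $t\in I$ and write $\eta=\eta(t)$. For a vertex $x$ at level $t$, let $o(x)$ be the sum of $g(x)-g(y)$ over the flat edges $xy$. Since $(Qg)(x)=0$, and each edge $xy$ lies on $|f(x)-f(y)|$ paths,
\begin{equation}\label{eq:kirchhoff}
o(x)=\sum_{j:\,x\in\gamma_j}h_j''(t).
\end{equation}
If $\gamma_j$ meets level $t$ in the interior of an edge, then $h_j''(t)=0$. For $\delta=h_i-h_j$ put
\[
e_{ij}=|\delta(t+1)|+|\delta(t-1)|-\sgn(\delta(t))\big(\delta(t+1)+\delta(t-1)\big)\geq0,
\]
where $\sgn(0)=0$, and let $\Psi(z)=\sum_j\sgn(z-h_j(t))$. Expanding $H''$ and using \eqref{eq:kirchhoff} gives
\[
\eta=\sum_{i<j}e_{ij}+\sum_{x:\,f(x)=t}\Psi(g(x))\,o(x).
\]

The differences of $g$ on the flat edges at level $t$ form an acyclic flow with net outflow $o$. Decompose it into weighted paths from sources to sinks, of total weight $\phi$. By \eqref{eq:kirchhoff}, all sources and sinks lie on paths $\gamma_j$. So $\Psi\circ g$ drops by at least $1$ along each weighted path, and the last sum is at least $\phi$. Hence $\eta\geq0$, and $\phi$, every $|o(x)|$ and every $e_{ij}$ are at most $\eta$. In particular, (a) holds.

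If $\gamma_i$ and $\gamma_j$ pass through the same vertex $x$ at level $t$, then $e_{ij}=|\delta(t+1)|+|\delta(t-1)|$. So their slopes above $x$ differ by at most $\eta$, and so do their slopes below $x$. By \eqref{eq:kirchhoff}, the mean slopes above and below $x$ differ by at most $\eta$ as well. Thus any two slopes at $x$ differ by at most $3\eta$. In particular, $|h_j''(t)|\leq3\eta$ for all $j$.

Finally, let $\gamma_i$ and $\gamma_j$ meet $U$, say with $\delta(t)\geq0$. By (a) we have $\delta(t)\leq|U|\eta$, and $e_{ij}\leq\eta$ gives $\delta(t\pm1)\geq-\eta$. Therefore
\[
-(|U|+1)\eta\leq\delta(t+1)-\delta(t)\leq\delta(t)-\delta(t-1)+6\eta\leq(|U|+7)\eta.
\]
So the slopes above $U$ differ by at most $(|U|+7)\eta$, and all slopes at $U$ differ by at most $(|U|+13)\eta\leq14|U|\eta$.
\end{proof}

We now define a family of divisors that depends only on $G$.

\begin{construction}
Choose vertices $u,u'$ and solve $Qg=\one_u-\one_{u'}$ over the rationals. Choose an edge $x_0y_0$ with $g(x_0)\neq g(y_0)$, and integers $a,b$ with $1\leq a\leq\ell$ and $|b|\leq k$. Let $F(x)$ be the integer nearest to
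\[
a+b\,\frac{g(x)-g(x_0)}{g(y_0)-g(x_0)},
\]
with ties rounded up. Let $W$ be the component containing $x_0$ of the subgraph induced by $\{x:1\leq F(x)\leq\ell\}$. Put $\psi(z)=\max(-z,z-\ell-1)$, and let $F^*$ be $\psi\circ F$ on $W$ and zero elsewhere. The positive part of $QF^*$ is called a \emph{candidate}. All candidates can be listed in polynomial time.
\end{construction}

\begin{lemma}\label{lem:window}
There are a set $J\subseteq\{1,\dots,R\}$ of $\ell$ consecutive integers and at most $k$ candidates, each of degree at most $2k$, with the following property. Every vertex of $f^{-1}(J)$ that is incident with a non-flat edge is reached by one of these candidates.
\end{lemma}
\begin{proof}
The fixed paths have at most $2k$ ends, so $\{1,\dots,R\}$ contains an interval $I$ as in Lemma~\ref{lem:slope} of length $\Omega(n/k^{10})$. It contains $\Omega(n/k^{15})$ disjoint sets of $\ell$ consecutive integers. The numbers $\eta(t)$ of all potentials together sum to at most $2k^3$. By averaging, one of these sets $J$ satisfies
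\[
N:=|f^{-1}(J)|=O(k^{15})\qquad\text{and}\qquad\eta=O(k^{18}/n),
\]
where $\eta$ is the maximum of $\eta(t)$ over all $t\in J$ and all potentials. For the rest of the proof, shift $f$ so that $J=\{1,\dots,\ell\}$.

Each fixed path meets at most one component of the subgraph induced by $f^{-1}(J)$. So at most $k$ of these components are incident with a non-flat edge. Let $W$ be one of them, and let $x_0y_0$ be a non-flat edge with $x_0\in W$. The slopes of this edge sum to $1$ over all potentials, so for some potential $g$ it has slope $\lambda\geq1/k$.

Apply Lemma~\ref{lem:slope}(b) along a sequence of distinct plateaus in $W$. It shows that every non-flat edge incident with $W$ has slope within $14N\eta$ of $\lambda$. Together with part (a), this shows that $g/\lambda-f$ changes by at most $14k^2N\eta$ along every edge incident with $W$. On $W$ and its neighbours, it therefore differs from its value at $x_0$ by at most
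\[
14k^2N^2\eta=O(k^{50}/n)<\tfrac12.
\]
Take $a=f(x_0)$ and $b=f(y_0)-f(x_0)$ in the construction. Then $F=f$ on $W$ and its neighbours, so the construction finds exactly the set $W$.

On $W$ we have $Qf=0$, and hence $Q(\psi\circ f)\leq0$ by convexity. For an edge $xy$ with $x\in W$ and $y\notin W$ we have $\psi(f(x))<0\leq\psi(f(y))$. Such an edge adds at most $\psi(f(y))$ to the positive part of $QF^*$ at $x$, and $-\psi(f(x))$ at $y$. The total is at most $|f(x)-f(y)|$. These edges cross level $1$ or level $\ell+1$, so the candidate has degree at most $2k$.

If $x\in W$ is incident with a non-flat edge, it has both a higher and a lower neighbour, because $(Qf)(x)=0$. One of them has a larger value of $F^*$ than $x$. By Lemma~\ref{lem:flow}(b), applied to $F^*$, the candidate reaches $x$.
\end{proof}

\subsection{The algorithm}
\begin{theorem}\label{thm:alg}
There is a polynomial-time algorithm that, given a graph $G$ on $n$ vertices, finds a positive rank divisor of degree $O(n^{50/51})\cdot\dgon(G)$.
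\end{theorem}
\begin{proof}
The algorithm has three steps.
\begin{enumerate}
\item Compute $X$ by the procedure of Lemma~\ref{lem:sep}, which runs in polynomial time on every graph.
\item Start with $B=0$ and $P=\emptyset$. While some candidate of degree at most $2k$ reaches at least $k^3$ vertices outside $P$, add it to $B$ and add those vertices to $P$.
\item Put $B^*=kB+k^3R\one_X$, and add one chip on every vertex that $B^*$ does not reach. Return this divisor or $\one_V$, whichever has smaller degree.
\end{enumerate}
The output has positive rank. If $\dgon(G)>k$, the ratio is at most $n/k$. So let $D\geq0$ have positive rank and degree at most $k$. We have $\deg(B)\leq2n/k^2$, and hence $\deg(B^*)=O(n/k)$. The components of $G-X$ that carry a chip of $D$ contain at most $n/k$ vertices together. It therefore suffices to show that $B^*$ reaches every vertex $v$ of a component $C$ on which $D$ vanishes.

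Take $f$ with $D-Qf\geq\one_v$. By Lemma~\ref{lem:flow}(b) we may assume that $f\geq0$ and $f(v)=0$. Let $J$ be as in Lemma~\ref{lem:window}. Since step 2 has stopped, fewer than $k^4$ vertices of $f^{-1}(J)\setminus P$ are incident with a non-flat edge. As $\ell\geq(2k+1)k^4$, some set $\{t-k,\dots,t+k\}\subseteq J$ contains none of their levels. Then both ends of every edge crossing level $t$ lie in $P$.

Let $A=\{x\in C:f(x)<t\}$, so that $v\in A$. Let $f^*$ be $f$ on $A$ and $t$ elsewhere. Define a divisor $D^*$ as follows: for each edge $xy$ with $x\in A$ and $y\notin A$, put $t-f(x)$ chips on $y$ and $\max(f(y)-t,0)$ chips on $x$. Outside $A$, the divisor $D^*-Qf^*$ is zero. On $A$ it is at least $-Qf$, which equals $D-Qf$ there. So $D^*$ reaches $v$.

The chips of $D^*$ lie on $X\cup C$. Each vertex of $X$ has at most $k^3R$ of them, by Lemma~\ref{lem:sep}. Those on $C$ come from edges crossing level $t$, so there are at most $k$ of them and they lie on $P$. By additivity, $B^*$ is equivalent to a divisor that is at least $D^*$. Hence $B^*$ reaches $v$.
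\end{proof}

\begin{remark}
The least degree $\dgon_r(G)$ of a divisor of rank at least $r\geq1$ lies between $\dgon(G)$ and $r\dgon(G)$, by additivity. So for each fixed $r$, the parameter $\dgon_r$ is also NP-hard to approximate within a polynomial factor, and it can be approximated within $O(n^{50/51})$. For finite graphs this strengthens the APX-hardness of $\dgon_r$ proved in \cite{MT}.
\end{remark}

\section{Conclusion}
Let $\alpha$ be the infimum of the exponents $a$ for which divisorial gonality can be approximated within $O(n^a)$ in polynomial time. Unless $\mathrm{P}=\mathrm{NP}$, Theorems~\ref{thm:hard} and~\ref{thm:alg} give $0<\alpha\leq50/51$. We have not determined $\alpha$. The lower bound from our reduction is very small, and we have not optimised either bound.

Our hard instances have vertices of large degree, and the reduction relies on these to make vertices fire together. We do not know whether divisorial gonality is polynomially hard to approximate on graphs of bounded degree.

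\end{document}
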